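\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\ed}{\Delta_{\textnormal{\textsf{edit}}}}
\newcommand{\ham}{\Delta_{\textnormal{\textsf{Hamming}}}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Greedy Isometric Embedding of\\ Hamming Metric into Edit Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map $\varphi:\{0,1\}^n\to\{0,1\}^N$ is an \emph{isometric embedding} of \emph{rate} $n/N$ if it turns Hamming distances into edit distances exactly. Bhattacharya, Dey, Goldenberg, Habib, Haeupler, Karthik C.~S., and Kouck\'y [ICALP'26] proved that rate $\frac18$ is achievable for every $n$. Their proof combines a variant of synchronization strings, obtained from the Lov\'asz Local Lemma, with $676$ codewords of length $320$ found and checked by computer.

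We give a short proof that can be checked by hand and uses only the textbook recurrence for edit distance. We place an input bit at every eighth position and choose the remaining bits from left to right, each time minimizing a weighted sum over one row of a dynamic programming table. The construction is deterministic and runs in polynomial time.

A variant of the same calculation shows that isometric embeddings of rate $\frac17$ exist.
\end{abstract}

\section{Introduction}

The Hamming distance $\ham$ counts the substitutions needed to turn one string into another of the same length. The edit distance $\ed$ also allows insertions and deletions at unit cost, so it is never larger and can be far smaller. We call $\varphi:\{0,1\}^n\to\{0,1\}^N$ an \emph{isometric embedding} of the Hamming metric into the edit metric if
\[
\ed(\varphi(x),\varphi(y))=\ham(x,y)\qquad\text{for all }x,y\in\{0,1\}^n,
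\]
and we call $n/N$ its \emph{rate}. Such a map carries codes and hardness results from the first metric to the second, and the rate measures the cost in dimension.

\subsection{Rate $1/8$ by Hand}

Bhattacharya \textit{et al.}~\cite{BDG26} found the first isometric embeddings of constant rate. Their main result, \cite[Theorem~1.7]{BDG26}, gives rate $\frac18$ for every $n$, and it subsumes their Theorem~1.1, in which the constant is unspecified. The proof has three parts. A sharpened Local Lemma analysis produces a \emph{locally self-matching string} over several hundred letters. A computer search produces a \emph{misaligner}, a set of $676$ words of length $320$ that satisfy several edit distance conditions under concatenation. Finally, a case analysis of alignments shows that substituting the words for the letters gives an isometry. This leads us to ask:

\begin{center}
\textit{Can rate $\frac18$ be reached by a direct argument that a reader can verify in full?}
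\end{center}

We show that it can, with none of these three parts.

\begin{theorem}\label{thm:main}
For every $n\ge1$, the Hamming metric embeds isometrically into the edit metric by a map $\varphi_n:\{0,1\}^n\to\{0,1\}^{8n}$. Moreover, $\varphi_n$ is computable in deterministic $\mathrm{poly}(n)$ time.
\end{theorem}

The proof is a single induction on the length of the output. It works directly over the binary alphabet and needs no distinction between short and long intervals. The rate comes from the inequality $32\cdot(3/5)^7<1$.

\subsection{Beyond Rate $1/8$}

If we give up efficiency, the same inequality lets us save one more bit in every block.

\begin{theorem}\label{thm:seven}
For every $n\ge1$, the Hamming metric embeds isometrically into the edit metric by a map $\varphi_n:\{0,1\}^n\to\{0,1\}^{7n}$.
\end{theorem}

To our knowledge, $\frac18$ was the best rate previously proved for binary strings. Theorem~\ref{thm:seven} is a supplement and is not used in the proof of Theorem~\ref{thm:main}.

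\subsection{Related works}

\paragraph{Hamming-to-edit embeddings.}
Before~\cite{BDG26}, the known rates were $O(1/\log n)$, even for Rubinstein's near-isometry~\cite{Rub18}. Besides the proof described above, \cite{BDG26} sketches a shorter argument from synchronization strings, which gives rate about $\frac1{153}$. We know of no other proof for rate $\frac18$. We keep the form of the embedding in~\cite{BDG26}, namely a fixed string with equally spaced wildcards. What changes is how that string is chosen and analyzed. The same paper shows that the rate is at most $\frac{15}{32}$ for large $n$, and it also treats larger alphabets. We do not revisit those results.

\paragraph{Synchronization strings.}
These strings are due to Haeupler and Shahrasbi~\cite{HS21}. Their existence proof uses the Local Lemma, as do the small-alphabet constructions of Cheng \textit{et al.}~\cite{CHL19} and the recent ternary construction of Xu \textit{et al.}~\cite{XFQT26}.

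\paragraph{Sources of the method.}
Greedily minimizing a sum of exponential weights is the method of Erd\H{o}s and Selfridge~\cite{ES73}. The closest precedent we know for our use of it is due to Miller~\cite{Mil12}, who builds an infinite word avoiding a given set of words, one letter at a time, by keeping such a sum bounded. The recurrence for edit distance is that of Wagner and Fischer~\cite{WF74}, and its monotonicity along diagonals appears in Ukkonen~\cite{Ukk85}. Our estimate for one row is akin to the first-moment bounds on alignments of random strings in~\cite{CS75,BS22}.

\subsection{Organization of Paper}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:table} defines the table, Section~\ref{sec:greedy} analyzes one greedy step, and Section~\ref{sec:proof} concludes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:seven} is proved in Section~\ref{sec:seven}.

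\section{Proof Overview}\label{sec:overview}

By the triangle inequality, it suffices to preserve the distance between each input and its complement. We handle all these pairs with one edit distance table, which compares the fixed string with itself. In this table a wildcard costs $1$ against its own position and matches every other position for free. We need the diagonal of the table to count the wildcards, which means that no path leaving the diagonal may be a shortcut.

To track possible shortcuts, we give each cell a weight. It is multiplied by $16$ for each wildcard row passed and divided by $16$ for each edit paid. The \emph{potential} of a row is its total weight to the left of the diagonal.

Suppose the next fixed bit is random. Against any earlier fixed bit it mismatches with probability $\frac12$, and a mismatch forces an edit. So roughly half of the weight survives. This fails in a wildcard column, where nothing mismatches. We therefore halve the weight at each wildcard column by definition, and pay for this by doubling it at each wildcard row.

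Up to small additive terms, each well-chosen bit now multiplies the potential by at most $\frac35$, and each wildcard multiplies it by at most $32$. Seven bits outweigh one wildcard, so the potential stays bounded forever. The bound is small enough to exclude a shortcut.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Edit distance.}
For strings $P,Q$ and symbols $p,q$, the standard recurrence~\cite{WF74} reads
\begin{equation}\label{eq:rec}
\ed(Pp,Qq)=\min\bigl\{\ed(P,Q)+[p\ne q],\ \ed(P,Qq)+1,\ \ed(Pp,Q)+1\bigr\},
\end{equation}
where $[p\neq q]$ is $1$ if $p\ne q$ and $0$ otherwise. By the triangle inequality each of the three terms is at least $\ed(P,Q)$, so
\begin{equation}\label{eq:mono}
\ed(Pp,Qq)\ge\ed(P,Q).
\end{equation}

\paragraph{Templates.}
A \emph{$t$-template} is an infinite string $w=w[1]w[2]\cdots$ over $\{0,1,\star\}$ in which $w[i]$ is the \emph{wildcard} $\star$ exactly when $t$ divides $i$. The other positions are \emph{frozen}. The prefix $w[1..i]$ contains $h(i):=\lfloor i/t\rfloor$ wildcards. Filling them in order with the first $h(i)$ bits of a string $x$ gives a binary string, which we denote by $w_x[1..i]$. The template defines the maps
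\[
\varphi_n:\{0,1\}^n\to\{0,1\}^{tn},\qquad \varphi_n(x):=w_x[1..tn].
\]
We write $\bar x$ for the bitwise complement of $x$ and put
\[
E_x(i,j):=\ed\bigl(w_x[1..i],\,w_{\bar x}[1..j]\bigr).
\]

\begin{obs}\label{obs:antipodal}
If $E_x(tn,tn)\ge n$ for all $x\in\{0,1\}^n$, then $\varphi_n$ is isometric.
\end{obs}
\begin{proof}
Substitutions alone show that $\varphi_n$ never increases a distance. It never decreases one either, since for all $x,y$,
\[
\ed(\varphi_n(x),\varphi_n(y))\ge E_x(tn,tn)-\ed(\varphi_n(y),\varphi_n(\bar x))\ge n-\ham(y,\bar x)=\ham(x,y).\qedhere
\]
\end{proof}

\section{The Table of a Template}\label{sec:table}

From here through Section~\ref{sec:proof} we take $t=8$.

\begin{defi}[Table]
Positions $i,j\ge1$ \emph{clash} if $\{w[i],w[j]\}=\{0,1\}$, or if $i=j$ and $w[i]=\star$. The \emph{table} of $w$ is given by $D(i,0)=D(0,i)=i$ for $i\ge0$ and, for $i,j\ge1$, by
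\[
D(i,j)=\begin{cases}
1+\min\{D(i-1,j-1),\,D(i-1,j),\,D(i,j-1)\}&\text{if $i$ and $j$ clash,}\\
D(i-1,j-1)&\text{otherwise.}
\end{cases}
\]
\end{defi}

The table is symmetric, and for $j\le i$ the entry $D(i,j)$ depends only on $w[1..i]$.

\begin{lemma}\label{lem:table}
If $D(8n,8n)=n$, then $\varphi_n$ is isometric.
\end{lemma}
\begin{proof}
Fix $x\in\{0,1\}^n$. We show $E_x(i,j)\ge D(i,j)$ for $i,j\le 8n$ by induction on $i+j$. Equality holds if $i=0$ or $j=0$. If $i$ and $j$ clash, then $w_x[1..i]$ and $w_{\bar x}[1..j]$ end in different bits, and \eqref{eq:rec} gives the inductive step. Otherwise \eqref{eq:mono} gives it. Now apply Observation~\ref{obs:antipodal}.
\end{proof}

\section{Choosing the Template Greedily}\label{sec:greedy}

\begin{defi}[Weights and potential]
For $0\le j\le i$, the \emph{weight} of cell $(i,j)$ and the \emph{potential} of row $i$ are
\[
b(i,j):=16^{\,h(i)-D(i,j)}\cdot 2^{\,h(i)-h(j)}
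\qquad\text{and}\qquad
\Phi(i):=\sum_{j=0}^{i-1}b(i,j).
\]
\end{defi}

Note that $b(i,0)=32^{h(i)}16^{-i}\le1$, and that $b(i,i)=1$ whenever $D(i,i)=h(i)$.

\begin{lemma}\label{lem:step}
Let $i\ge1$, and suppose that $w[1..i-1]$ is fixed and $D(i-1,i-1)=h(i-1)$.
\begin{enumerate}
\item If $i$ is frozen, then $D(i,i)=h(i)$ for both values of $w[i]$, and at least one of these values gives $\Phi(i)\le\frac35\Phi(i-1)+\frac1{15}$.
\item If $w[i]=\star$ and $\Phi(i-1)\le3$, then $D(i,i)=h(i)$ and $\Phi(i)\le97$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part 1.} Here $h(i)=h(i-1)$ and $i$ does not clash with itself, so $D(i,i)=h(i)$. Let $\E$ denote the average over $w[i]\in\{0,1\}$. The weights in row $i-1$ do not depend on this bit. We claim that for $1\le j<i$,
\begin{equation}\label{eq:cell}
\E b(i,j)\le\tfrac{17}{32}\,b(i-1,j-1)+\tfrac1{32}\,b(i-1,j)+\tfrac1{16}\E b(i,j-1).
\end{equation}
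If $w[j]=\star$, then $i$ and $j$ do not clash and $h(j)=h(j-1)+1$. So $b(i,j)=\frac12b(i-1,j-1)$ for both values of $w[i]$, and \eqref{eq:cell} holds.

If $j$ is frozen, then $h(j)=h(j-1)$. The value $w[i]=w[j]$ gives $b(i,j)=b(i-1,j-1)$. The other value causes a clash, so $b(i,j)$ is $\frac1{16}$ of the largest weight among its three predecessors, and
\[
b(i,j)\le\tfrac1{16}\bigl(b(i-1,j-1)+b(i-1,j)+b(i,j-1)\bigr).
\]
Weights are nonnegative, so here $b(i,j-1)\le2\E b(i,j-1)$. Averaging over the two values proves~\eqref{eq:cell}.

Now sum \eqref{eq:cell} over $1\le j<i$ and add $\E b(i,0)=\frac1{16}b(i-1,0)$. This gives
\begin{equation}\label{eq:row}
\E\Phi(i)\le\tfrac{18}{32}\,\Phi(i-1)+\tfrac1{32}\bigl(b(i-1,0)+b(i-1,i-1)\bigr)+\tfrac1{16}\E\Phi(i).
\end{equation}
The two weights in parentheses are each at most $1$. Rearranging, we get $\E\Phi(i)\le\frac35\Phi(i-1)+\frac1{15}$, and one value of $w[i]$ does at least as well as the average.

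\medskip\noindent
\textbf{Part 2.} Here $h(i)=h(i-1)+1$, and $i$ clashes with no earlier position. Thus for $1\le j<i$ we have $D(i,j)=D(i-1,j-1)$, and so $b(i,j)\le32\,b(i-1,j-1)$. It follows that
\[
\Phi(i)\le b(i,0)+32\,\Phi(i-1)\le97.
\]
Next,
\[
16^{\,h(i-1)-D(i-1,i-2)}\le b(i-1,i-2)\le\Phi(i-1)<16.
\]
The exponent is an integer, so $D(i-1,i-2)\ge h(i-1)$. Therefore
\[
D(i-1,i)=D(i,i-1)=D(i-1,i-2)\ge h(i-1)=D(i-1,i-1).
\]
Since $i$ clashes with itself, $D(i,i)=1+h(i-1)=h(i)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build $w$ from left to right. At each frozen position $i$, take the bit that minimizes $\Phi(i)$, and take $0$ in case of a tie. We prove by induction on $n$ that
\[
D(8n,8n)=n\qquad\text{and}\qquad\Phi(8n)\le97.
\]
Both hold for $n=0$, as $D(0,0)=\Phi(0)=0$. Suppose they hold for $n$. Seven applications of Part~1 of Lemma~\ref{lem:step} give $D(8n+7,8n+7)=n$ and
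\[
\Phi(8n+7)\le\Bigl(\frac35\Bigr)^7\cdot97+\frac1{15}\sum_{k\ge0}\Bigl(\frac35\Bigr)^k<\frac{97}{35}+\frac16<3,
\]
where we used $35\cdot3^7=76545<78125=5^7$. Part~2 now gives both statements for $n+1$. By Lemma~\ref{lem:table}, every $\varphi_n$ is isometric.

To find $w[1..8n]$, we compute at most two versions of each row of the table, together with their potentials. Every weight is a power of $2$ whose exponent is $O(n)$ in absolute value. So the construction takes $O(n^2)$ arithmetic operations on $O(n)$-bit numbers.
\end{proof}

\section{An Embedding of Rate $1/7$}\label{sec:seven}

The table $D$ lets a wildcard match for free in both strings, although its value in one string determines its value in the other. To use this, we keep track of the wildcards that lie between the two ends of a partial alignment. The resulting potential has exponentially many terms, so we claim no efficient construction.

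Let $t=7$. For $0\le j\le i$, let $s$ range over the assignments of bits to the wildcards in positions $j,\dots,i$. (If there are no such wildcards, there is one empty assignment.) Let $M_s(i,j)$ be the minimum of $E_x(i,j)$ over all $x$ that agree with $s$, and put
\[
a(i,j):=\sum_s16^{\,h(i)-M_s(i,j)},\qquad\Psi(i):=\sum_{j=0}^{i-1}a(i,j).
\]
Call row $i$ \emph{safe} if $E_x(i,i)\ge h(i)$ for all $x$. We have $a(i,0)=32^{h(i)}16^{-i}\le1$, and $a(i,i)\le2$ if row $i$ is safe.

\begin{lemma}\label{lem:seven}
Let $i\ge1$, and suppose that $w[1..i-1]$ is fixed and row $i-1$ is safe. Put $T:=\frac35\Psi(i-1)+\frac1{10}$. If $i$ is frozen, then some value of $w[i]$ gives $\Psi(i)\le T$. If $w[i]=\star$, then $\Psi(i)\le32\,T$.
\end{lemma}
\begin{proof}
First treat $i$ as frozen, with $h(i)=h(i-1)$, and let $\E$ average over $w[i]\in\{0,1\}$. Fix $1\le j<i$ and an assignment $s$ on positions $j,\dots,i-1$. It determines the last bit of $w_{\bar x}[1..j]$. Let $r$ range over the one or two extensions of $s$ to positions $j-1,\dots,i-1$. If $w[i]$ equals that last bit, then \eqref{eq:mono}, applied to an $x$ attaining $M_s(i,j)$, gives
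\[
16^{-M_s(i,j)}\le\sum_r16^{-M_r(i-1,j-1)}.
\]
For the other value of $w[i]$, \eqref{eq:rec} gives in the same way
\[
16^{-M_s(i,j)}\le\frac1{16}\Bigl(\sum_r16^{-M_r(i-1,j-1)}+16^{-M_s(i-1,j)}+\sum_r16^{-M_r(i,j-1)}\Bigr).
\]
Bound the last sum by twice its average, as before. Averaging the two displays, summing over $s$ and multiplying by $16^{h(i)}$ yields \eqref{eq:cell} with $a$ in place of $b$. Also $\E a(i,0)=\frac1{16}a(i-1,0)$, so \eqref{eq:row} holds with $a,\Psi$ in place of $b,\Phi$. The two terms in parentheses there now sum to at most $3$, and rearranging gives $\E\Psi(i)\le T$. This settles the frozen case.

The calculation did not use the residue of $i$ modulo $7$. If $w[i]=\star$, then each $a(i,j)$ with $j<i$ sums over the two values of the bit in position $i$ instead of averaging over them, and $h(i)$ is larger by one. So $\Psi(i)$ is $2\cdot16$ times the average just bounded.
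\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Choose each frozen bit to minimize $\Psi(i)$. We show by induction that row $7n$ is safe and $\Psi(7n)\le100$. This is clear for $n=0$. Assume it for $n$, and let $i=7n+7$. By \eqref{eq:mono}, rows $7n+1,\dots,i-1$ are safe. Seven applications of Lemma~\ref{lem:seven} then give
\[
\Psi(i)\le32\Bigl(\Bigl(\frac35\Bigr)^7\cdot100+\frac14\Bigr)<\frac{3200}{35}+8<100.
\]
For every $x$ we thus have $16^{\,h(i)-E_x(i,i-1)}\le\Psi(i)<16^2$, so $E_x(i,i-1)\ge h(i)-1$. The same lower bound holds for $E_x(i-1,i)=E_{\bar x}(i,i-1)$, and it holds for $E_x(i-1,i-1)$ because row $i-1$ is safe. The strings $w_x[1..i]$ and $w_{\bar x}[1..i]$ end in different bits, so \eqref{eq:rec} gives $E_x(i,i)\ge h(i)$. Hence row $i$ is safe, which completes the induction. The theorem follows from Observation~\ref{obs:antipodal}.
\end{proof}

\end{document}
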